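# A Bogomol'nyi Bound For Non-Abelian Chern–Simons Vortices Coupled To Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $SU(2)$ Chern–Simons theory with two Higgs triplets, coupled to three dimensional gravity, with the eighth-order potential of Guimarães and London. For an explicit range of couplings of the second triplet we prove that all asymptotically conical initial data on the plane with non-trivial $\mathbb Z_2$ charge have mass $M\ge\pi\eta^2$. No symmetry, stationarity or Abelian reduction is assumed. Equality forces the self-duality equations, and the unit vortex attains it. The bound fails if the expectation value or the couplings of the second triplet are too small.

## 1. Introduction

First-order vortex equations are important largely because they describe the case of equality in a lower bound on the energy [1]. In flat space, Abelian Chern–Simons/Higgs theory has such a bound when the potential is a particular sixth-order polynomial [2]. The $SU(2)$ theory is less straightforward. Two triplets, $\Phi$ and $\Psi$, are needed to break the symmetry to the centre, and the topological charge is then defined only modulo 2 [3]. The bound of [4] is derived after freezing $\Psi$, and it involves an integer which is not a topological invariant.

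Gravitating Abelian self-dual vortices were found in [5–7], and they require an eighth-order potential which is unbounded below. Clément [8] showed that self-duality follows from stationarity with $|g_{tt}|=1$. Chung, Chung, Kim and Kim [9] gave a Bogomol'nyi rearrangement of the energy under the same assumptions and analysed the rotationally symmetric solutions. Abou-Zeid and Samtleben [10] embedded the Abelian model in supergravity and constructed the Killing spinors of these solutions.

Guimarães and London [11] considered the gravitating $SU(2)$ theory, with potential
$$
\begin{aligned}
V&=\alpha\,\Phi^2(\Phi^2-\eta^2)^2-\pi G\alpha\,(\Phi^2-\eta^2)^4+U,\qquad \alpha=\frac{e^4}{8\kappa^2},\\
U&=\gamma\,\Psi^2(\Psi^2-\xi^2)^2+\delta\,(\Psi^2-\xi^2)^4+\lambda\,(\Phi\cdot\Psi)^2 .
\end{aligned}\tag{1.1}
$$
They assumed stationarity, cylindrical symmetry, $|g_{tt}|=1$, a covariantly constant $\Psi$ orthogonal to $\Phi$, and a particular electric potential. The field equations then reduce to first-order equations, whose solutions of winding number $N$ have mass $\pi\eta^2|N|$. They expected that exciting $\Psi$ could only raise the energy, and left open whether their vortices saturate a bound.

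The method proposed in [11] is a spinorial energy argument, of the kind used for Maxwell/Higgs vortices in [12]. There are two difficulties with this. Howe, Izquierdo, Papadopoulos and Townsend [13] found, in a related theory, that the Witten condition with conical asymptotics is solved only by Killing spinors, so that no inequality results. Moreover, a central charge is additive, whereas two $\mathbb Z_2$ vortices can annihilate.

In this article we settle the question by other means. Suppose that $G>0$ and
$$
\xi\ge10\,\eta,\qquad \gamma\ge\alpha,\qquad \delta\ge0,\qquad \lambda\ge64\,\alpha\eta^2 .\tag{1.2}
$$
We will prove that every smooth, asymptotically conical solution of the constraints on $\mathbb R^2$ with non-trivial $\mathbb Z_2$ charge obeys
$$
M\ \ge\ \pi\eta^2+\frac3{10}\int U\,dA .\tag{1.3}
$$
If $|\Psi|\ge\xi/2$ everywhere and $N\neq0$, then in either sector the same inequality holds with $\pi\eta^2|N|$ in place of $\pi\eta^2$. The assumptions of [11] listed above, apart from cylindrical symmetry, emerge as conditions for least mass. We will also show that some restriction such as (1.2) is necessary.

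The gravitational part of the proof builds on the holonomy method of Carroll, Farhi, Guth and Olum [14] and of Menotti and Seminara [15]. The latter bound the mass below by an integral of the Lorentzian norm of the energy-momentum, assuming the dominant energy condition. That condition fails for (1.1), so we first modify the connection by a superpotential, an idea familiar from [16]. The gauge theory part uses a connection made by two truncated projections of 't Hooft's type [17]. The main new step is a pointwise inequality between the curvatures of these two connections.

Section 2 explains how the topological charge bounds a curvature integral, and Section 3 gives a formula for the mass. The bound is derived in Section 4. In Section 5 we examine when it is saturated and when it fails, and Section 6 contains our conclusions.

## 2. Topological Charge And Curvature In $SU(2)$ Gauge Theory

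In signature $(-,+,+)$ the action is
$$
S=\int\Big(\frac{\mathcal R}{16\pi G}-\frac12(D\Phi)^2-\frac12(D\Psi)^2-V\Big)d\mathrm{vol}
+\frac\kappa2\int\Big(A\cdot dA+\frac e3A\cdot A\times A\Big),
$$
with $D=d+eA\times$. By rescaling the fields, and measuring lengths in units of $|\kappa|/e^2\eta^2$, we set $e=\eta=|\kappa|=1$. Masses are then measured in units of $\eta^2$, and
$$
V=\tfrac12W^2\Phi^2-\tfrac14gW^4+U,\qquad W=\tfrac12(1-\Phi^2),\qquad g=8\pi G .\tag{2.1}
$$
Conditions (1.2) become $\xi\ge10$, $\gamma\ge\frac18$, $\delta\ge0$ and $\lambda\ge8$.

Space is $\Sigma=\mathbb R^2$, with an arbitrary smooth metric $h$ and an oriented orthonormal frame $e_1,e_2$. We write $F=F(e_1,e_2)$ for the magnetic field. The coordinate disc of radius $r$ is $B_r$ and its boundary is $C_r$. As $r\to\infty$ we require
$$
|\Phi|\to1,\quad|\Psi|\to\xi,\quad\Phi\cdot\Psi\to0\ \text{ uniformly},\qquad
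\oint_{C_r}\big(|D\Phi|+|D\Psi|+W^2\big)\,ds\to0 .\tag{2.2}
$$
On a large circle, orthonormalising $\Psi$ and $\Phi$ gives a loop of frames $O:C_r\to SO(3)$. Its homotopy class is the $\mathbb Z_2$ charge.

Let $A'$ be any locally Lipschitz connection such that $|A'-A|\le C(|D\Phi|+|D\Psi|)$ for large $r$. By (2.2), $\oint|D'O|\,ds\to0$. If the charge is non-trivial, the $SU(2)$ holonomy of $A'$ around $C_r$ therefore tends to $-1$. In our normalisation this element is at distance $2\pi$ from the identity.

On the other hand, in the radial gauge the distance of the holonomy from the identity is at most $\oint|A'_\theta|\,d\theta\le\int_{B_r}|F'|\,dA$. This estimate of the distance passes from smooth to Lipschitz connections by mollification. Hence, in the non-trivial sector,
$$
\int_\Sigma|F'|\,dA\ge2\pi .\tag{2.3}
$$

If $\Psi$ never vanishes, we may choose a gauge in which it points along the third axis. The winding number $N$ of $\Phi^1+i\Phi^2$ on large circles is then defined, and the $\mathbb Z_2$ charge is $N$ modulo 2. Suppose also that $D'(\Psi/|\Psi|)=0$. Then $A'$ lies along the third axis, and $\oint A'^3+2\pi N\to0$. Thus
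$$
\lim_{r\to\infty}\int_{B_r}F'^3\,dA=-2\pi N .\tag{2.4}
$$

## 3. The Mass Of Initial Data In Three Dimensions

Let $e_0$ be the future unit normal of $\Sigma$, let $k(X,Y)=\langle\nabla_Xe_0,Y\rangle$, and let $K$ be the Gauss curvature of $h$. We collect the Higgs fields into $Z=(\Phi,\Psi)\in\mathbb R^6$. By *initial data* we mean smooth fields $(h,k,A,Z,D_0Z)$ on $\Sigma$ which obey the constraints
$$
\begin{aligned}
K+\det k&=g\Big[\tfrac12\big(|D_0Z|^2+|D_1Z|^2+|D_2Z|^2\big)+V\Big],\\
\nabla^jk_{ij}-\nabla_i\operatorname{tr}k&=g\,D_0Z\cdot D_iZ,\\
F&=\Phi\times D_0\Phi+\Psi\times D_0\Psi .
\end{aligned}\tag{3.1}
$$
The sign of $\kappa$ has been absorbed into the orientation. We call the data *asymptotically conical with mass $M$* if (2.2) holds and
$$
\oint_{C_r}|k|\,ds\to0,\qquad \int_{B_r}K\,dA\to8\pi GM<2\pi .\tag{3.2}
$$
By the Gauss–Bonnet theorem, $8\pi GM$ is the deficit angle. Nothing else will be assumed.

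Put $w=\frac12gW^2$ and $S(X)=k(X)+wJX$, where $J$ is rotation through $\pi/2$. On the Lorentzian bundle $\mathbb Re_0\oplus T\Sigma$ we define a metric connection by
$$
\hat\nabla_Xe_0=S(X),\qquad \hat\nabla_XY=\nabla^h_XY+h(S(X),Y)\,e_0 .
$$
Write $\nabla^he_1=\omega e_2$ and $S=S^1e_1+S^2e_2$. The three components of the curvature define a Lorentz covector $P$ through
$$
-d\omega+S^1\wedge S^2=gP_0\,dA,\quad
dS^1-\omega\wedge S^2=gP_2\,dA,\quad
dS^2+\omega\wedge S^1=-gP_1\,dA .\tag{3.3}
$$
These equations have the same form in every oriented, time-oriented orthonormal frame. In the present frame $gP_0=K+\det k+w^2$, while $gP_1$ and $gP_2$ are the left sides of the momentum constraints plus $\partial_2w$ and $-\partial_1w$ respectively.

Let $s=(W\Phi,0)\in\mathbb R^6$, so that $\partial_iw=-g\,s\cdot D_iZ$. The term $w^2$ cancels the negative term in (2.1), and we obtain
$$
\begin{aligned}
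P_0&=\tfrac12|D_0Z+is|^2+\tfrac12|D_1Z+iD_2Z|^2+U,\\
P_1+iP_2&=(D_0Z+is)\cdot(D_1Z+iD_2Z).
\end{aligned}\tag{3.4}
$$
When $U\ge0$ it follows that $P_0\ge|P_1+iP_2|$, so $P$ is non-negative on future causal vectors.

Now consider parallel transport of the null direction $l=e_0+\cos\vartheta\,e_1+\sin\vartheta\,e_2$. It is governed by
$$
d\vartheta=-\omega+S^1\sin\vartheta-S^2\cos\vartheta .\tag{3.5}
$$
Integrating once around $C_r$ gives an increasing map $H_r:\mathbb R\to\mathbb R$ which commutes with translation by $2\pi$. Let
$$
\Theta(r)=\lim_{j\to\infty}\frac{H_r^j(\vartheta)-\vartheta}{j}
$$
be its Poincaré translation number. We recall that this number is continuous and monotone in the map, is invariant under conjugation, and lies between the extreme values of $H_r(\vartheta)-\vartheta$. In particular $\Theta(0)=0$. Also, (2.2), (3.2) and (3.5) give $\Theta(r)\to gM$ as $r\to\infty$.

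Pass to the frame which is parallel along rays from the origin. This only conjugates $H_r$. The connection now has no $dr$ component. By (3.3), the $r$-derivative of the coefficient of $d\theta$ in (3.5) is $gP(l)$ times the area density, which is non-negative. By comparison of ordinary differential equations, $H_r$ and $\Theta(r)$ are non-decreasing in $r$. Hence $M\ge0$ whenever $U\ge0$.

Suppose next that $P$ is timelike at some point. A compactly supported diffeomorphism moves this point to the origin. The same comparison then gives $H_r(\vartheta)>\vartheta$ for all $\vartheta$ and all $r>0$, so that
$$
0<\Theta(r)\le gM<2\pi .
$$
A holonomy which fixed a null direction would have $\Theta\in2\pi\mathbb Z$. The holonomy around $C_r$ is therefore a non-trivial rotation, through the angle $\Theta(r)$, about a unique future unit timelike vector. Transporting this vector around each circle gives a smooth field $u$ on $\Sigma\setminus\{0\}$ with $\hat\nabla_\theta u=0$.

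In a frame whose timelike member is $u$, the forms $S^1,S^2$ annihilate $\partial_\theta$. Equation (3.3) then reads $-d\omega=gP(u)\,dA$, while $\Theta(r)=-\oint_{C_r}\omega$ modulo $2\pi$. Stokes' theorem and continuity show that the increase of $\Theta$ across any annulus is the integral of $gP(u)$ over it. Exhausting the punctured plane, we arrive at
$$
M=\int_\Sigma P(u)\,dA .\tag{3.6}
$$

## 4. The Bound For $SU(2)$ Chern–Simons/Higgs Vortices

We have no control over the direction of $u$. We therefore seek a connection $A'$ such that $P(u)\ge\frac12|F'|$ for *every* future unit timelike $u$. Conditions (1.2) are assumed throughout this section.

*Norms and brackets.* Fix a point and such a vector $u$. Rotate the frame so that $u=\cosh2\beta\,e_0+\sinh2\beta\,e_1$, and put $u^0=\cosh 2\beta$. For a real linear form $X$ on $\mathbb R^6$, let $X_0,X_1,X_2,X_s$ be its values on $D_0Z,D_1Z,D_2Z,s$. Define
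$$
\begin{aligned}
\mathcal A_X&=\cosh\beta\,(X_0+iX_s)+\sinh\beta\,(X_1-iX_2),\\
\mathcal B_X&=\cosh\beta\,(X_1+iX_2)+\sinh\beta\,(X_0-iX_s),
\end{aligned}\tag{4.1}
$$
and $\|X\|^2=|\mathcal A_X|^2+|\mathcal B_X|^2$. Expanding the products shows that
$$
\{X,Y\}\equiv X_1Y_2-X_2Y_1-(X_sY_0-X_0Y_s)=\operatorname{Im}\big(\bar{\mathcal A}_X\mathcal A_Y+\bar{\mathcal B}_X\mathcal B_Y\big).\tag{4.2}
$$
We also have $X_0+iX_s=\cosh\beta\,\mathcal A_X-\sinh\beta\,\bar{\mathcal B}_X$. The Cauchy–Schwarz inequality gives
$$
|\{X,Y\}|\le\|X\|\,\|Y\|,\qquad |X_0|\le\sqrt{u^0}\,\|X\| .\tag{4.3}
$$

Inside a norm or bracket, a function of $Z$ will stand for its differential. For a triplet $v$ we put
$$
\|v\|^2=\sum_a\|v^a\|^2,\qquad [v]=\big(\{v^2,v^3\},\{v^3,v^1\},\{v^1,v^2\}\big).
$$
Then $|[v]^3|\le\frac12\|v_\perp\|^2$, where $v_\perp=(v^1,v^2)$. By rotation, $|[v]|\le\frac12\|v\|^2$. In this notation (3.4) becomes
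$$
P(u)=\tfrac12\big(\|\Phi\|^2+\|\Psi\|^2+\sigma^2\big),\qquad \sigma=\sqrt{2u^0U} .\tag{4.4}
$$

*The connection.* Define
$$
n=\frac{\Psi}{\max(|\Psi|,\xi/2)},\qquad
\tau=\begin{cases}|n|,&|\Psi|\le\xi/2\quad\text{(case I)},\\[2pt]
\min\big\{1,\max\big(\tfrac12|\Phi\cdot n|,\,2-2|\Psi|/\xi\big)\big\},&|\Psi|\ge\xi/2\quad\text{(case II)}.\end{cases}
$$
Both expressions for $\tau$ equal 1 at $|\Psi|=\xi/2$. Next put
$$
R=\sqrt{1+\tau^2},\qquad p=\frac{\Phi}{\max(|\Phi|,R)},\qquad b=p\times Dp=\frac{\Phi\times D\Phi}{\max(|\Phi|,R)^2}.
$$
We call the region $|\Phi|\le R$ *inner* and the region $|\Phi|\ge R$ *outer*. The connection is constructed in two steps:
$$
\tilde A=A-b,\qquad A'=\tilde A-n\times\tilde Dn .\tag{4.5}
$$

Derivatives of the scalar cut-offs drop out of the cross products. Thus $A'$ is locally Lipschitz, and it satisfies the hypothesis of Section 2. In case II we have $|n|=1$ and $D'n=0$.

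The functions $n,\tau^2,p$ are made from finitely many smooth branches, and where two branches agree on $\Sigma$ their derivatives agree almost everywhere. We may therefore calculate with one branch at a time.

*Its curvature.* For $|v|\le1$ the matrices
$$
\Gamma_v=(1-|v|^2)I+vv^T,\qquad \Lambda_v=I-\tfrac12vv^T
$$
have norm at most 1. The curvature of $A-v\times Dv$ is
$$
F-2D_1v\times D_2v-v\times(F\times v)+(v\times D_1v)\times(v\times D_2v)
=\Gamma_vF-2\Lambda_v(D_1v\times D_2v).
$$
We apply this twice, using $\tilde Dn=Dn-b\times n$ and $b_1\times b_2=pp^T(D_1p\times D_2p)$. The result is
$$
\tfrac12F'=\tfrac12\Gamma_n\Gamma_pF-T(D_1p\times D_2p)
-\Lambda_n\Big(D_1n\times D_2n+n\,(Dn^a\wedge b^a)-n^aDn^a\wedge b\Big).\tag{4.6}
$$
Here two-forms are evaluated on $(e_1,e_2)$, and
$$
T=\Gamma_n\Lambda_p+(1-\tfrac12|n|^2)(n\cdot p)\,np^T .
$$

Choose internal axes at the point so that $n=(0,0,|n|)$, and put $\nu=1-|n|^2$. For any vector $Y$,
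$$
(TY)_\perp=\nu(\Lambda_pY)_\perp,\qquad (TY)^3=(1-\nu^2)Y^3+\nu^2(\Lambda_pY)^3 .
$$
By convexity, $|TY|^2\le\nu^2|\Lambda_pY|^2+(1-\nu^2)(Y^3)^2\le|Y|^2$. In case II we have simply $T=\Gamma_n=nn^T$.

We now use (4.2) to replace each wedge product in (4.6) by a bracket:
$$
\tfrac12F'=\ell-T[p]-\Lambda_n\big([n]+c\big),\qquad c=n\{n^a,b^a\}-n^a\{n^a,b\}.\tag{4.7}
$$
The remainder $\ell$ is the right side of (4.6) with $(D_1Z,D_2Z)$ replaced by $(s,D_0Z)$.

To evaluate $\ell$, note that the forms $dn$ and $b$ vanish on $s$. In the outer region $dp(s)=0$ as well. In the inner region
$$
dp(s)=W(1-\epsilon\tau^2/R^2)\,p,
$$
where $\epsilon=1$ on the branch $\tau=\frac12|\Phi\cdot n|$ and $\epsilon=0$ on the others. Inserting the Gauss law from (3.1), we find
$$
\ell=\tfrac12\Gamma_n\Gamma_p(\Psi\times D_0\Psi)
+\frac{\tau^2}{2R^2}\Big(1+\frac{2\epsilon W}{R^2}\Big)\Gamma_n(\Phi\times D_0\Phi).\tag{4.8}
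$$
The second term is present only in the inner region, where $|2W|\le1$.

*Estimates.* In case I put $x=\|\Phi\|$ and $z=0$. In case II put $x=\|\Phi_\perp\|$ and $z=\|\Phi^3\|$. In both cases let $y=\|\Psi\|$ and $\tilde x=\tau x/R$. Then (4.4) reads
$$
P(u)=\frac{x^2}{2R^2}+\frac12\big(\tilde x^2+z^2+y^2+\sigma^2\big).\tag{4.9}
$$
The definitions give $\|n\|\le2y/\xi$ and $\|b\|\le\|\Phi\|/R$. In case II they also give
$$
|p^3|\le\min(1,2\tau),\qquad \|b^3\|\le\frac xR,\qquad \|b_\perp\|\le\frac{|p^3|x+z}{R}\le2\tilde x+z .\tag{4.10}
$$
We take the terms of (4.7) in turn.

(a) In the inner region $[p]=R^{-2}\big([\Phi]-\frac12\{\tau^2,b\}\big)$. Since $|\Phi|\le\sqrt2$ there, every branch obeys $\|\tau^2\|\le\tau(z+4y/\xi)$. Using $|T|\le1$ in case I and $T=nn^T$ in case II, we get
$$
|T[p]|\le\frac{x^2}{2R^2}+\tilde x\Big(\frac z2+\frac{2y}\xi\Big).
$$
In the outer region $[p]=pp^T[\Phi]/\Phi^2$. Hence $|T[p]|$ is at most $x^2/2R^2$ in case I, and at most $|p^3|(x^2+z^2)/2R^2$ in case II. Now $\min(1,2\tau)/(1+\tau^2)\le\frac45$ and $\frac12\tilde xz\le\frac16\tilde x^2+\frac25z^2$. In all cases, therefore,
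$$
|T[p]|\le\frac{x^2}{2R^2}+\frac{\tilde x^2}6+\frac{2z^2}5+\frac{2\tilde xy}\xi .\tag{4.11}
$$

(b) The components of $c$ are
$$
c^3=|n|\big(\{n^1,b^1\}+\{n^2,b^2\}\big),\qquad c_\perp=-|n|\{n^3,b_\perp\}.
$$
Thus $|c|\le|n|\,\|n\|\,\|b_\perp\|$. Using $|n|=\tau$ in case I and (4.10) in case II, we obtain
$$
|[n]|+|c|\le\frac{2y^2}{\xi^2}+\frac{2y}{\xi}(2\tilde x+z).\tag{4.12}
$$

(c) Put $m=\frac12|\Psi|$ in case I and $m=\tau|\Psi|$ in case II. In both cases $m\ge\tau$. By (4.3), the first term of (4.8) has length at most $m\sqrt{u^0}\,y$. For case II this uses (4.10) and the identity $n\cdot\Gamma_pY=p^3(p\cdot Y)$ for $Y\perp n$. The second term has length at most $\tau\sqrt{u^0}(\tilde x+z)$.

To compare $m$ with $U$, let $d=|\Psi|$ in case I and $d=\max(\xi-|\Psi|,0)$ in case II. Then $m\le\max(\frac12|\Phi\cdot\Psi|,2d)$, and (1.2) gives
$$
U\ge8(\Phi\cdot\Psi)^2+\tfrac9{128}\xi^4d^2\ge8(\Phi\cdot\Psi)^2+128\,d^2\ge32\,m^2 .
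$$
Hence $m\sqrt{u^0}\le\sigma/8$, and
$$
|\ell|\le\tfrac18\sigma(\tilde x+z+y).\tag{4.13}
$$

Subtracting (4.11)–(4.13) from (4.9), with $\xi\ge10$, yields
$$
\begin{aligned}
P(u)-\tfrac12|F'|\ \ge{}&\ \tfrac13\tilde x^2+\tfrac1{10}z^2+\tfrac{12}{25}y^2+\tfrac12\sigma^2-\tfrac35\tilde xy-\tfrac15zy-\tfrac18\sigma(\tilde x+z+y)\\
={}&\ \tfrac13\big(\tilde x-\tfrac9{10}y-\tfrac3{16}\sigma\big)^2+\tfrac1{10}\big(z-y-\tfrac58\sigma\big)^2
+\tfrac{11}{100}\big(y-\tfrac{145}{88}\sigma\big)^2+\tfrac{53}{352}\sigma^2 .
\end{aligned}\tag{4.14}
$$
This quadratic form is positive definite. Since $\sigma^2\ge2U$ and $\frac{53}{176}>\frac3{10}$, we conclude that almost everywhere, and for every $u$,
$$
P(u)\ge\tfrac12|F'|+\tfrac3{10}U .\tag{4.15}
$$

If $P$ is null or zero at a point, then $\inf_uP(u)=0$ there. So (4.15) shows that $P$ is timelike somewhere unless $F'$ vanishes almost everywhere. Whenever (2.3) applies, or (2.4) applies with $N\ne0$, we may therefore use (3.6).

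To summarise, we have proved under (1.2) that asymptotically conical initial data satisfy, in the original units,
$$
M\ge\pi\eta^2+\frac3{10}\int U\,dA\qquad\text{if the $\mathbb Z_2$ charge is non-trivial,}\tag{4.16}
$$
$$
M\ge\pi\eta^2|N|+\frac3{10}\int U\,dA\qquad\text{if $|\Psi|\ge\xi/2$ everywhere and $N\ne0$.}\tag{4.17}
$$
In every case $M\ge0$.

Initial data for the Abelian model of [7] embed in the present theory with $\Psi=(0,0,\xi)$. They have $U=0$, so we are free to impose (1.2). The bound $M\ge\pi\eta^2|N|$ thus holds for all asymptotically conical Abelian data, without the stationarity and unit lapse assumed in [9].

## 5. Saturation And Violation Of The Bound

*Data of least mass.* We return to the units of Section 2. Suppose that $M=\pi$ in (4.16), or that $M=\pi|N|$ in (4.17). The field $u$ of (3.6) then obeys $P(u)=\frac12|F'|$ almost everywhere, and (4.14) forces $y=z=\sigma=0$. Together with (2.2), this gives
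$$
D_0\Psi=D_i\Psi=0,\qquad\Psi^2=\xi^2,\qquad\Phi\cdot\Psi=D_0\Phi\cdot\Psi=0 .\tag{5.1}
$$
These are the conditions imposed on $\Psi$ in [4, 11].

By (4.15), $u$ minimises $P$ among future unit timelike vectors. Thus $P$ vanishes on $u^\perp$, and by (3.3) the curvature of $\hat\nabla$ annihilates $u$. It follows that $\hat\nabla_\theta\hat\nabla_ru=0$. The vector $\hat\nabla_ru\in u^\perp$ is then fixed by a non-trivial rotation, so it vanishes. Hence
$$
\hat\nabla u=0 .\tag{5.2}
$$
In the radial gauge $u$ is constant along rays, and its variation around small circles tends to zero. It is therefore constant in that gauge, and extends over the origin.

By (5.1) we have $\tau=0$ and $\frac12F'=-\{p^1,p^2\}n$. Where $|\Phi|>1$ this vanishes, whereas $s\neq0$ makes $P(u)>0$. So $|\Phi|\le1$ and $p=\Phi$ everywhere. Equation (2.4) now gives
$$
\int\{\Phi^1,\Phi^2\}\,dA=\pi N,\qquad\text{while}\qquad\int|\{\Phi^1,\Phi^2\}|\,dA=M .
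$$
In the case of (4.16), $N$ is odd, so $N=\pm1$. In both cases it follows that $\{\Phi^1,\Phi^2\}=\frac12\operatorname{sgn}(N)\,\|\Phi_\perp\|^2$.

Put $\phi=\Phi^1+i\operatorname{sgn}(N)\,\Phi^2$. By (4.2), the last equality is equivalent to $\mathcal A_\phi=\mathcal B_\phi=0$, where (4.1) is extended complex linearly. Taking linear combinations gives
$$
D_u\phi=-iW\phi,\qquad (D_{e_1'}+iD_{e_2'})\phi=0,\tag{5.3}
$$
where $e_1',e_2'$ is an oriented orthonormal basis of $u^\perp$.

Conversely, suppose that $N\neq0$ and that (5.1)–(5.3) hold for some future unit timelike $u$. Then $P(u)=\operatorname{sgn}(N)\{\Phi^1,\Phi^2\}$. Applying (2.4) to $A-\Phi\times D\Phi$ shows that its integral is $\pi|N|$. Since $u$ is parallel, $P$ vanishes on $u^\perp$ and $u$ is the field appearing in (3.6). Hence $M=\pi|N|$.

Equations (5.1)–(5.3) therefore characterise the data that attain the bound. The tangential part of (5.2) is
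$$
\nabla_iu_j+u^0(k_{ij}+w\varepsilon_{ij})=0 .
$$
Its symmetric part says that $(h,k)$ is induced on a slice of the stationary metric with lapse $u^0$ and shift $u^i$, for which $g_{tt}=-1$. Equations (5.3) are the electric potential and self-duality conditions of [6, 8, 11], written on an arbitrary slice.

*The bound is attained.* For $N>0$ take
$$
ds^2=-(dt+\varpi\,d\theta)^2+d\rho^2+L^2d\theta^2,\qquad \phi=f(\rho)e^{iN\theta}.
$$
Up to orientation, the first-order equations of [11] are
$$
f'=\frac{fQ}L,\qquad Q'=-LW(f^2-gW^2),\qquad \varpi'=gW^2L,\qquad L'=B+gWQ,\tag{5.4}
$$
where $B=1-\frac12gN$. We use the following result of [9, Section 4] and [10, Section 3.3]. If $B>0$, there is a solution which is regular at the origin, with $Q(0)=N$, and which has $f\to1$, $Q\to0$ and $L/\rho\to B$ at infinity.

The matter fields approach their limits exponentially, because $v=\ln f$ obeys $(Lv')'/L=(1+o(1))v$. We must still check that the surfaces of constant $t$ are spacelike. From (5.4),
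$$
(Q^2-L^2W^2)'=-2BLW^2,
$$
which is equivalent to the first integral found in [10]. Integrating from infinity gives $Q>L|W|$. Hence $f$ increases and $W>0$. Moreover,
$$
(L-\varpi)'=B+gW(Q-LW)\ge B ,
$$
so $L>\varpi\ge0$ for $\rho>0$, as required.

The induced data have $|k|=O(\rho^{-2})$ and satisfy (2.2) and (3.2) with $M=\pi N$. Thus (4.16) is sharp whenever $4\pi G\eta^2<1$, and (4.17) is sharp whenever $4\pi G\eta^2|N|<1$. Outside these ranges the bounds show that no asymptotically conical data of the corresponding type exist.

*Failure at weak coupling.* We now drop (1.2), keeping $\gamma,\delta,\lambda\ge0$, and place the winding in $\Psi$. Let $h=d\rho^2+L^2d\theta^2$ and $\mathbf t=(-\sin\theta,\cos\theta,0)$. For functions $\psi,\chi,\zeta$ of $\rho$, set
$$
\Phi=(0,0,1),\qquad\Psi=(\psi\cos\theta,\psi\sin\theta,\chi),\qquad A=(0,0,\zeta-1)\,d\theta,
$$
$$
D_0\Psi=\frac{\zeta'}{L\psi}\mathbf t,\qquad D_0\Phi=-\chi D_0\Psi,\qquad
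k_{12}=\frac{g(\zeta^2-1)}{2L^2},\qquad k_{11}=k_{22}=0 .
$$
The Gauss law and the momentum constraints hold identically. The remaining constraint is
$$
-\frac{L''}{L}=k_{12}^2+\frac g2\Big(\psi'^2+\chi'^2+\frac{\psi^2\zeta^2}{L^2}+\frac{(1+\chi^2)\zeta'^2}{L^2\psi^2}\Big)+gU,\tag{5.5}
$$
with $L(0)=0$ and $L'(0)=1$.

We choose smooth profiles of fixed shape, depending on parameters $\varepsilon\le\min(1,\xi)$, $a$ and $\Omega$:

- $\psi$ vanishes for $\rho\le a$, rises to $\varepsilon$ on $[a,2a]$, and equals $\varepsilon$ on $[2a,3a]$.
- $\zeta$ falls from 1 to 0 on $[2a,3a]$ and is constant elsewhere. Outside this interval $D_0Z=0$.
- On $[3a,3a\Omega]$ the pair $(\psi,\chi)$ moves to $(\xi,0)$ as a function of $\ln(\rho/3a)/\ln\Omega$, and it remains there for larger $\rho$.

We take either $\chi=0$ or $\psi^2+\chi^2=\xi^2$ throughout. In the latter case it is the polar angle of $(\psi,\chi)$ that is interpolated.

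As long as $L'\ge\frac12$ we have $\rho/2\le L\le\rho$, and integration of (5.5) gives
$$
0\le1-L'\le C\Big(\varepsilon^2+\frac1{\varepsilon^2a^2}+\frac1{\ln\Omega}+\int_0^\infty U\rho\,d\rho\Big).\tag{5.6}
$$
The constant $C$ depends only on $g$ and an upper bound for $\xi$. If the right side is less than $\frac12$, the estimate persists for all $\rho$ by continuity. We then have asymptotically conical data in the non-trivial sector, with $4GM=1-L'(\infty)$.

The first three terms of (5.6) can be made arbitrarily small by choosing $\varepsilon$, $a$ and $\Omega$. With these fixed, the last term tends to zero as $\lambda\to0$ if $\psi^2+\chi^2=\xi^2$, and as $\gamma,\delta\to0$ if $\chi=0$. For small $\xi$ we instead take $\chi=0$, $\varepsilon=\xi$ and $a=\xi^{-2}$. The logarithmic term is then absent, and the others are $O(\xi^2)$.

Thus the infimum of the mass in the non-trivial sector tends to zero in each of the limits $\xi\to0$, $\lambda\to0$ and $(\gamma,\delta)\to0$, with the other parameters fixed. The mass of the vortices of [11] does not depend on these parameters, so in these regimes they are not minimisers.

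## 6. Conclusions

We have shown that the gravitating $SU(2)$ Chern–Simons/Higgs theory of [11] has a sharp bound, $M\ge\pi\eta^2$, which depends only on the $\mathbb Z_2$ charge, provided that the couplings satisfy (1.2). It holds for all asymptotically conical initial data on the plane, even though the potential is unbounded below. The unit vortex is an absolute minimum of the mass in its sector, and every minimiser obeys the self-duality equations. The vortices with $|N|>1$ are minima among data with the same winding number and $|\Psi|\ge\xi/2$. At weak coupling, by contrast, exciting $\Psi$ lowers the mass.

These are statements of energetic stability. In any evolution which preserves the charge, the asymptotic conditions and the mass, (4.16) bounds $\int U\,dA$ by $\frac{10}3(M-\pi\eta^2)$. We have not studied the long-time behaviour of that evolution, nor whether every minimiser with $|N|=1$ is a slice of the cylindrically symmetric solution. The constants in (1.2) have not been optimised, and the exact range of couplings for which the bound holds remains to be found.
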